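\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\btau{\boldsymbol{\tau}}
\def\nnu{\boldsymbol{\nu}}
\def\bxi{\boldsymbol{\xi}}
\def\bw{\mathbf{w}}
\def\pa{\partial}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^1}
\def\Si{\Sigma}
\def\St{\Sigma_t}
\def\eps{\varepsilon}
\def\uw{\underline{w}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Curve flows with an unbounded forcing term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study embedded plane curves moving by curvature with a forcing term $h(t)\geq0$. Dittberner proved that bounded forcing terms cause no singularities if the local total curvature is initially at least $-\pi$ and the length stays away from zero. We determine exactly which forcing terms have this property, for every lower bound in $[-\pi,0)$ on the local total curvature. The answer is an integral test whose threshold is a law of the iterated logarithm. When the test fails, corners form. For every locally integrable forcing term the flow has a canonical continuation through such singularities, and its curves are smooth outside a set of times of $\mathcal H^{1/2}$-measure zero. We also show that immortal embedded solutions of bounded length become convex and round at the optimal exponential rate, whatever the non-negative forcing term.
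\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a smooth, positively oriented embedding $X_0:\Sp\to\R^2$ with image $\Si_0$, and a family $X:\Sp\times[0,T)\to\R^2$ which starts at $X_0$ and moves by
\begin{equation}\label{eq:flow}
\frac{\pa X}{\pa t}=\big(h(t)-\kappa\big)\nnu\,.
\end{equation}
Here $\kappa$ and $\nnu$ denote the curvature and the outer unit normal of $\St=X(\Sp,t)$. The forcing term $h:[0,T)\to[0,\infty)$ is smooth, but it need not stay bounded as $t\to T$. It can be prescribed, or it can be the value of a nonlocal quantity along the solution. If $L$ is the length, then $h=2\pi/L$ gives the area preserving curve shortening flow (APCSF), and $h=\frac1{2\pi}\int\kappa^2ds$ gives the length preserving flow. Our hypothesis on the initial curve is that its local total curvature satisfies
\begin{equation}\label{eq:angle}
\theta(p,q):=\int_p^q\kappa\,ds\geq-2\alpha\qquad\text{on every positively oriented arc,}
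\end{equation}
where $\alpha\in(0,\pi/2]$.

For $h\equiv0$, embedded curves shrink to round points by the theorems of Gage--Hamilton~\cite{GH} and Grayson~\cite{Gr}. Huisken~\cite{Hu} and Andrews--Bryan~\cite{AB} gave proofs by distance comparison. Convex curves converge to circles under the APCSF by Gage~\cite{Ga}, and under the length preserving flow by Pihan~\cite{Pi}. Convergence of immortal solutions of the APCSF without convexity is studied in~\cite{NN,Mi}.

The bound $-\pi$ on the local total curvature appears in Kaplan's work on close-to-convex functions~\cite{Ka}, and in the work of Chow, Liou and Tsai on expanding flows~\cite{CLT}. For~\eqref{eq:flow} it was introduced by Dittberner~\cite{D1}, who proved the following. Under~\eqref{eq:angle} with $\alpha=\pi/2$ the curves stay embedded, and no larger $\alpha$ has this property. No singularity forms in finite time if $h$ is bounded and $L$ is bounded away from zero. For a one-parameter family of forcing terms containing the two above, immortal embedded solutions converge to a circle of some radius $R$, and their curvature converges like $e^{-\gamma t/R^2}$ for every $\gamma<1$. All three statements apply to the APCSF. The distance comparison of~\cite{D1} was corrected and extended to all $h\geq0$ in~\cite{D2}, and Gao, Zhang and Zhang~\cite{GZZ} deduced convergence of the APCSF for star-shaped curves. The blow-up argument of~\cite{D1} needs the forcing term to vanish under rescaling. We replace the boundedness of $h$ by a condition which is necessary and sufficient.

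The paper is organised in the following way. Section~\ref{sec:evo} contains the basic estimates. In Section~\ref{sec:angle} we encode~\eqref{eq:angle} in a bounded solution of the heat equation. In Section~\ref{sec:dist} we prove a distance comparison principle which bounds $\kappa$ from above for every $h\geq0$.

In Sections~\ref{sec:sing} and~\ref{sec:corner} we let $T<\infty$ and $h\in L^1(0,T)$, and we put
\begin{equation}\label{eq:J}
H(t):=\int_t^Th\,dt'\,,\qquad
J(\lambda):=\int_0^T\exp\!\left(-\frac{\lambda^2H(t)^2}{4(T-t)}\right)\frac{dt}{T-t}\,.
\end{equation}
With the convention $\tan(\pi/2)=\infty$, the decisive condition is
\begin{equation}\label{eq:test}
J(\lambda)=\infty\qquad\text{for all }\lambda\in(0,\tan\alpha)\,.
\end{equation}
Our main result, Theorem~\ref{thm:main}, is the following. \emph{If~\eqref{eq:test} holds, every solution satisfying~\eqref{eq:angle} either shrinks to a round point or converges smoothly to an embedded curve as $t\to T$. If~\eqref{eq:test} fails, some solution satisfying~\eqref{eq:angle}, started at a time close to $T$, forms a corner at time $T$.} No monotonicity or regular growth of $h$ is assumed. For instance, if
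\begin{equation}\label{eq:lil}
\Lambda(t):=\frac{H(t)}{\sqrt{(T-t)\log\log\frac1{T-t}}}
\end{equation}
has a limit, then corners are excluded precisely when this limit is at most $2\cot\alpha$. The test is related to Petrovskii's criterion for boundary regularity for the heat equation~\cite{Pe}. For a nonlocal forcing term it is a continuation criterion to be checked along the solution. We do not claim that the length preserving flow always satisfies it.

Section~\ref{sec:noncompact} extends the regularity statement to the curves with asymptotic ends considered in~\cite{D1}. In Section~\ref{sec:L1} we allow any $0\le h\in L^1_{\rm loc}$. We show that the flow continues through its singularities, independently of how $h$ is approximated, and that the singular times have $\mathcal H^{1/2}$-measure zero.

In Sections~\ref{sec:convex} and~\ref{sec:long} we use the quantities
\begin{equation}\label{eq:sigma}
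R(t):=\frac{L(t)}{2\pi}\qquad\text{and}\qquad\sigma(t):=\int_0^t\frac{dt'}{R^2}\,.
\end{equation}
For arbitrary $h\geq0$, an embedded solution with $\sigma\to\infty$ becomes convex and differs from a circle of radius $R(t)$ by $O(e^{-3\sigma})$. The exponent $3$ is optimal. This covers all immortal solutions of bounded length and all solutions that shrink to a point.

\section{Evolution equations and the blow-up rate}\label{sec:evo}

We write $ds=v\,dp$ for the length element, $\btau=(\cos\vartheta,\sin\vartheta)$ for the unit tangent and $A$ for the enclosed area. Unless stated otherwise, a solution is a smooth family of closed immersed curves solving~\eqref{eq:flow}, with $\Si_0$ embedded and $h\geq0$ smooth.

\begin{Lemma}[see~{\cite[Sections~2 and~3]{D1}}]
Every solution satisfies
\begin{gather*}
\pa_tv=\kappa(h-\kappa)v\,,\qquad \vartheta_s=\kappa\,,\qquad\pa_t\vartheta=\vartheta_{ss}\,,\qquad
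\pa_t\kappa=\kappa_{ss}+\kappa^2(\kappa-h)\,,\\
A'=hL-2\pi\,,\qquad R'=h-\frac1{2\pi}\int_{\St}\kappa^2\,ds\,.
\end{gather*}
\end{Lemma}

In particular, using Cauchy--Schwarz,
\begin{equation}\label{eq:AR}
A'\geq-2\pi\qquad\text{and}\qquad R'\leq h-\frac1R\,.
\end{equation}

\begin{Lemma}\label{lem:deriv}
Let $T<\infty$, $\int_0^Th\,dt\leq M$ and $|\kappa|\leq k$ on $[0,T)$. Then $X(\,\cdot\,,t)$ converges smoothly to an immersion as $t\to T$. The spatial derivatives of $X$, and $1/v$, are bounded in terms of $X_0,k,M,T$. On $[\eps,T)$, each $\pa_s^n\kappa$ is bounded in terms of $n,\eps,k,M,T$ alone.
\end{Lemma}

\begin{proof}
For $n\geq1$, the function $\kappa_n=\pa_s^n\kappa$ satisfies $(\pa_t-\pa_s^2)\kappa_n=P_n\kappa_n+Q_n$, where $P_n,Q_n$ are polynomials in $\kappa_0,\dots,\kappa_{n-1}$ with coefficients affine in $h$. Suppose that these lower derivatives are bounded on $[t',T)$. Then both $Y=1+\kappa_n^2$ and $Y=1+(t-t')\kappa_n^2+\kappa_{n-1}^2$ satisfy $(\pa_t-\pa_s^2)Y\leq C(1+h)Y$ there. The maximum principle and induction give the global and the interior bounds for $\kappa_n$. Differentiating $\pa_t\log v=\kappa(h-\kappa)$, we bound $\log v$ and its derivatives inductively. Hence $|\pa_t\pa_p^nX|\leq C_n(1+h)$, which is integrable.
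\end{proof}

By short time existence, a solution can therefore be continued as long as its curvature is bounded and $h$ is smooth.

\begin{Lemma}\label{lem:rate}
Let $T<\infty$ and $h\in L^1(0,T)$. If, for some $\delta>0$, the inequality
\[
\max_{\St}|\kappa|\leq k(t):=\Big(\delta+H(t)+\sqrt{2(T-t)}\Big)^{-1}
\]
holds at $t=t_1$, then $|\kappa|\leq1/\delta$ on $[t_1,T)$.
\end{Lemma}

\begin{proof}
We have $k'=k^2\big(h+(2(T-t))^{-1/2}\big)\geq k^2(h+k)$. So $k$ and $-k$ are barriers for $\kappa$.
\end{proof}

\section{Local total curvature}\label{sec:angle}

Kaplan~\cite{Ka} observed that a lower bound on $\theta$ makes $\vartheta$ close to a monotone function. We let the difference evolve by the heat equation. This also recovers the monotonicity of $\min\theta$ from~\cite[Section~3]{D1}.

\begin{Lemma}\label{lem:zeta}
Let $X$ be a solution whose initial curve satisfies~\eqref{eq:angle}, and let $t_1\in(0,T)$. There are $\beta\in(0,\alpha)$ and a smooth function $\zeta$ on $\Sp\times[t_1,T)$ with
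\begin{equation}\label{eq:zeta}
\pa_t\zeta=\zeta_{ss}\,,\qquad\zeta_s\geq-\kappa\,,\qquad|\zeta|\leq\beta\,.
\end{equation}
In particular, $\theta\geq-2\beta$ on $[t_1,T)$. The number $\beta$ depends only on $\alpha$, $t_1$ and bounds for $v,1/v,\pa_pv$ on $[0,t_1]$.
\end{Lemma}

\begin{proof}
Lift $\vartheta$ to $\R$, so that $\vartheta(p+2\pi,t)=\vartheta(p,t)+2\pi$, and put
\[
\phi_0(q):=\sup_{p\leq q}\vartheta(p,0)-\alpha\,.
\]
This function is Lipschitz and nondecreasing. The difference $\zeta_0=\phi_0-\vartheta(\,\cdot\,,0)$ is periodic, and $|\zeta_0|\leq\alpha$ by~\eqref{eq:angle}. Let $\zeta$ solve $\pa_t\zeta=\zeta_{ss}$ with initial value $\zeta_0$. Then $|\zeta|\leq\alpha$, and $\phi=\vartheta+\zeta$ solves the same equation. Since $\pa_p\phi$ solves a homogeneous linear parabolic equation, $\phi$ stays nondecreasing (mollify $\phi_0$ and pass to the limit). This means $\zeta_s\geq-\kappa$.

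One of the non-negative solutions $\alpha\pm\zeta$ has maximum at least $\alpha$ at time $t_1/2$. By Harnack's inequality it is at least $c\alpha$ everywhere at time $t_1$, where $c\in(0,1)$ has the stated dependence. So the oscillation of $\zeta(\,\cdot\,,t_1)$ is at most $2\beta:=(2-c)\alpha$. After subtracting a constant from $\zeta$, the maximum principle gives~\eqref{eq:zeta}. Finally, $\theta(p,q)\geq\zeta(p)-\zeta(q)$.
\end{proof}

\section{Distance comparison principle}\label{sec:dist}

We use the comparison function of Andrews and Bryan~\cite{AB},
\[
f(x,a):=\frac1a\arctan(a\sin x)\,,\qquad x\in[0,\pi]\,,\ a>0\,.
\]
As in~\cite{D2}, the forcing term has a good sign on chords that lie inside the curve. We therefore measure distances inside the enclosed region, and we use the good term to make $a$ decay faster. For $h\equiv0$, one-sided curvature bounds were obtained from the isoperimetric profile in~\cite{AB2}.

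\begin{Lemma}\label{lem:f}
The function $f(\,\cdot\,,a)$ is strictly concave and symmetric about $\pi/2$, with $|f'|\leq1$ and $f=x-\frac16(1+2a^2)x^3+O(x^5)$. Moreover, $P:=-a\,\pa_af$ satisfies
\begin{equation}\label{eq:P}
f''+f+\frac{2f'(\cos x-f')}{\sin x}=P\qquad\text{and}\qquad0\leq P\leq2(\sin x-f)\,.
\end{equation}
\end{Lemma}

\begin{proof}
With $y=a\sin x$ and $N=1+y^2$ we have
\[
f'=\frac{\cos x}N\,,\qquad f''=-\frac{\sin x}N-\frac{2a^2\sin x\cos^2x}{N^2}\,,\qquad P=f-\frac{\sin x}N\,.
\]
This gives everything except the upper bound on $P$, which is equivalent to $2y+y/N-3\arctan y\geq0$. The left-hand side vanishes at $y=0$ and has derivative $2y^4/N^2$.
\end{proof}

Let $d(p,q,t)=|X(q,t)-X(p,t)|$, and let $l(p,q,t)$ be the length of the arc from $p$ to $q$. If $\St$ is embedded, let $\Omega_t$ be the enclosed region and $d_\Omega(p,q,t)$ the length of a shortest path from $X(p,t)$ to $X(q,t)$ in $\overline{\Omega}_t$. Define
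\[
\Psi:=2R\,f\Big(\frac l{2R},a(t)\Big)\,,\qquad
a(t):=a_0\exp\!\left(-\sigma(t)-\int_0^t\frac h{2R}\,dt'\right).
\]
We fix $a_0$ so large that $d\geq\Psi$ at $t=0$. This is possible for short arcs by the expansion of $f$ and $d\geq l-Cl^3$. It is possible for the other pairs because $\Psi$ decreases in $a$ and $\Psi\leq\pi R/a$. Concavity and symmetry of $f$ give
\begin{equation}\label{eq:triangle}
\Psi(p,q)<\Psi(p,r)+\Psi(r,q)\quad\text{for distinct }p,q,r\,,
\end{equation}
and, with $c_0=\frac2{\pi a_0}\arctan a_0$,
\begin{equation}\label{eq:Psil}
\Psi\geq c_0\,l\quad\text{for }l\leq L/2\,.
\end{equation}

\begin{Thm}\label{thm:inner}
Every embedded solution satisfies $d_\Omega\geq\Psi$ on $[0,T)$. Consequently,
\begin{equation}\label{eq:upper}
R\kappa\leq\sqrt{1+2a^2}\qquad\text{and}\qquad A\geq\frac{\pi R^2}{1+2a^2}\,.
\end{equation}
\end{Thm}

\begin{proof}
Let $\eps>0$ and $\mu(t)=e^{-\eps(1+t)}$. The ratio $d_\Omega/\Psi$ is continuous, and it extends by $1$ to the diagonal since $d\leq d_\Omega\leq l$. Suppose that it reaches $\mu(t)$ for the first time at $(p,q,t)$. Then $p\neq q$ and $t>0$. We label the points so that $x:=l/2R\leq\pi/2$.

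By~\eqref{eq:triangle}, a shortest path cannot meet $\St$ at a third point. So it is the chord, and its interior lies in $\Omega_t$. Put $\bw=(X(q)-X(p))/d$. Suppose the chord were tangent at $p$. Then $X(p)+\delta\bw$ would have distance $O(\delta^2)$ from its nearest point $X(p')$ on the curve, and $p'$ would have arc distance $\delta+o(\delta)$ from $p$. Replacing $p$ by $p'$ would lower $d_\Omega$ by at least $\delta-o(\delta)$, and $\mu\Psi$ by at most $\mu\delta+o(\delta)$. This is impossible, and the same holds at $q$. So the chord is transversal at both ends, and $d_\Omega=d$ near $(p,q,t)$.

Put $g=\mu f$ and $Z=d-2Rg$. At $(p,q,t)$, the function $Z$ has a spatial minimum and $\pa_tZ\leq0$. The first derivatives give
\[
\langle\bw,\btau_p\rangle=\langle\bw,\btau_q\rangle=g'=:\cos b\,,\qquad b\in(0,\pi/2]\,.
\]
As the chord lies inside, $\langle\bw,\nnu_q\rangle=-\langle\bw,\nnu_p\rangle=\sin b$. The region between arc and chord has two corners of angle $b$, so $\theta(p,q)=2b$ by Gauss--Bonnet. Let $\bxi=\pa_{s_q}-\pa_{s_p}$. Since $\btau_p+\btau_q$ is parallel to $\bw$,
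\[
0\leq\bxi^2Z=-(\kappa_p+\kappa_q)\sin b-\frac{2g''}R\,.
\]
Therefore
\[
\pa_td\geq2h\sin b+\frac{2g''}R\,,\qquad
\pa_tl=2bh-\int_p^q\kappa^2\,ds\leq2bh-\frac{2b^2}{Rx}\,.
\]
Using~\eqref{eq:AR}, $g'\geq0$ and $g-xg'\geq0$, we obtain
\begin{align*}
\frac12\pa_tZ\geq{}&h\big[\sin b+(x-b)\cos b-g\big]+\frac1R\Big[g''+g-xg'+\frac{g'b^2}x\Big]\\
&-\mu P\Big(\frac1R+\frac h2\Big)-R\mu'f\,.
\end{align*}
By concavity of the sine and~\eqref{eq:P}, the first bracket is at least $\sin x-\mu f\geq\mu P/2$. Next,
\[
b^2\geq x^2+\frac{2x}{\sin x}(\cos x-\cos b)\,,
\]
because the $b$-derivative of the difference has the sign of $b-x$. So the second bracket is at least $g''+g+2g'(\cos x-g')/\sin x$, which is at least $\mu P$ by~\eqref{eq:P}. Hence $\pa_tZ\geq-2R\mu'f>0$, a contradiction. Letting $\eps\to0$ gives $d_\Omega\geq\Psi$.

Near a point with $\kappa>0$, short chords lie inside, so that $d_\Omega=d=l-\kappa^2l^3/24+o(l^3)$. Comparing with the expansion of $f$ gives the bound on $\kappa$. The bound on $A$ follows from the Pestov--Ionin inequality $\max\kappa\geq\sqrt{\pi/A}$ for the signed curvature of a smooth Jordan curve, see~\cite{Pa}.
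\end{proof}

We deduce an explicit form of the distance comparison of~\cite{D1,D2}.

\begin{Cor}\label{cor:embedded}
If $\Si_0$ satisfies~\eqref{eq:angle}, the solution stays embedded. With $t_1$ and $\beta$ as in Lemma~\ref{lem:zeta}, we have $d\geq\Psi\cos\beta$ on $[t_1,T)$.
\end{Cor}

\begin{proof}
Let $t\geq t_1$, let the curves be embedded on $[0,t]$, and suppose that $\mu:=\min d/\Psi<1$ at time $t$. By~\eqref{eq:triangle}, a minimising chord meets $\St$ only at its ends. By Theorem~\ref{thm:inner} it lies outside $\Omega_t$. Label its ends so that the chord and the arc from $p$ to $q$ enclose a bounded part of the exterior. As before,
\[
\langle\bw,\btau_p\rangle=\langle\bw,\btau_q\rangle=\mu f'=\cos b\qquad\text{for some }b\in(0,\pi)\,.
\]
Now Gauss--Bonnet gives $\theta(p,q)=-2b$. So $b\leq\beta$ and $\mu\geq\cos b\geq\cos\beta$. The curves are embedded for a short time, and the estimate with $t_1$ small rules out a first self-contact.
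\end{proof}

\section{Singularity analysis}\label{sec:sing}

It remains to control $\kappa_-=\max\{-\kappa,0\}$. We estimate a modulus of continuity of $\zeta$ by doubling the variables, a method of Kruzhkov developed in~\cite{AC}. The sharp constant comes from measuring distances with $\cos\zeta\,ds$ in place of $ds$.

\begin{Prop}\label{prop:key}
Let $T<\infty$ and $h\in L^1(0,T)$. Suppose that, on $[t_1,T)$, we have $\kappa\leq K$ and~\eqref{eq:zeta} with $\beta<\pi/2$. Put $E=e^{K^2(T-t_1)}$ and $\lambda=E\tan\beta$. Then
\begin{equation}\label{eq:key}
\int_{t_1}^T\Big(\max_{\St}\kappa_-\Big)\exp\!\left(-\frac{\lambda^2H^2}{4(T-t)}\right)\frac{dt}{\sqrt{T-t}}\leq\frac{\pi^{3/2}E}{\cos\beta}\,.
\end{equation}
\end{Prop}

\begin{proof}
(i) For $p\leq q\leq p+2\pi$ define
\[
z(p,q,t):=\frac{e^{K^2(t-t_1)}}{2\cos\beta}\int_p^q\cos\zeta\,ds\,.
\]
Where $\kappa<0$ we have $\zeta_s\geq|\kappa|$. So $\zeta_s^2-\kappa^2\geq-K^2$ everywhere, and
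\begin{align*}
\pa_t(\cos\zeta\,ds)&=\big[(\cos\zeta)_{ss}+(\zeta_s^2-\kappa^2+h\kappa)\cos\zeta\big]ds\\
&\geq\big[(\cos\zeta)_{ss}-K^2\cos\zeta-h(\sin\zeta)_s\big]ds\,.
\end{align*}
We integrate from $p$ to $q$ and use $|\zeta|\leq\beta$. With $\bxi=\pa_{s_q}-\pa_{s_p}$, this gives
\begin{equation}\label{eq:z}
(\pa_t-\bxi^2)z\geq-\lambda h\qquad\text{and}\qquad\bxi z\geq1\,.
\end{equation}

(ii) Choose $M$ with $\zeta(q)-\zeta(p)\leq Mz$ at time $t_1$. Choose a smooth, concave, nondecreasing function $\omega_0$ on $[0,\infty)$ which equals $\pi$ for large $z$ and satisfies
\[
\omega_0(z)\geq\min\{Mz,2\beta\}\,,\qquad\omega_0(0)=0\,,\qquad\omega_0''(0)+\lambda h(t_1)\omega_0'(0)=0\,.
\]
Let $\omega$ be the bounded solution on $[0,\infty)\times[t_1,T)$ of the linear problem
\[
\omega_t=\omega_{zz}+\lambda h\,\omega_z\,,\qquad\omega(0,t)=0\,,\qquad\omega(\,\cdot\,,t_1)=\omega_0\,.
\]
The data are compatible. So $\omega_z$ and $\omega_{zz}$ are continuous, bounded on compact time intervals, and solve the same equation. The maximum principle gives first $0\leq\omega\leq\pi$. Then $\omega_z(0,t)\geq0$, so $\omega_z\geq0$. Finally $\omega_{zz}(0,t)=-\lambda h\,\omega_z(0,t)\leq0$, so $\omega_{zz}\leq0$.

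By~\eqref{eq:zeta} and~\eqref{eq:z}, the function $W=\omega(z,t)-\zeta(q,t)+\zeta(p,t)$ satisfies
\[
(\pa_t-\bxi^2)W=\omega_t+\omega_z(\pa_t-\bxi^2)z-\omega_{zz}(\bxi z)^2\geq\omega_t-\lambda h\,\omega_z-\omega_{zz}=0\,.
\]
Also $W\geq0$ for $t=t_1$, for $q=p$ and for $q=p+2\pi$. The spatial domain is compact modulo the period, so $W\geq0$ by the weak maximum principle. Letting $q\searrow p$ yields
\begin{equation}\label{eq:flux}
-\kappa\leq\zeta_s\leq\frac E{2\cos\beta}\,\omega_z(0,t)\,.
\end{equation}

(iii) The kernel
\[
\Phi(z,t)=\frac1{\sqrt{4\pi(T-t)}}\exp\!\left(-\frac{(z-\lambda H(t))^2}{4(T-t)}\right)
\]
solves the adjoint equation $\Phi_t=-\Phi_{zz}+\lambda h\Phi_z$. Integration by parts gives
\[
\frac d{dt}\int_0^\infty\omega\,\Phi\,dz=-\omega_z(0,t)\,\Phi(0,t)\,.
\]
The integral on the left lies in $[0,\pi]$. Hence $\int_{t_1}^T\omega_z(0,t)\Phi(0,t)\,dt\leq\pi$, and~\eqref{eq:key} follows from~\eqref{eq:flux}.
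\end{proof}

\begin{Thm}\label{thm:regular}
Let $X$ be a solution on $[0,T)$, $T<\infty$, with $\inf L>0$, and let $\Si_0$ satisfy~\eqref{eq:angle}. If $h\in L^1(0,T)$ satisfies~\eqref{eq:test}, then $X(\,\cdot\,,t)$ converges smoothly to an embedding as $t\to T$.
\end{Thm}

\begin{proof}
Corollary~\ref{cor:embedded} and~\eqref{eq:upper} give $\kappa\leq K$ on $[0,T)$. Take $\beta<\alpha$ and $\zeta$ from Lemma~\ref{lem:zeta} for the time $T/2$. Then choose $t_1\geq T/2$ so close to $T$ that $\lambda=E\tan\beta<\tan\alpha$.

Suppose that the curvature is unbounded. By Lemma~\ref{lem:rate},
\[
K+\max_{\St}\kappa_-\geq\frac1{H(t)+\sqrt{2(T-t)}}\qquad\text{for all }t\,.
\]
With $y=H/\sqrt{T-t}$, Proposition~\ref{prop:key} now gives
\[
\int_{t_1}^T\frac{e^{-\lambda^2y^2/4}}{y+\sqrt2}\,\frac{dt}{T-t}<\infty\,.
\]
For $\lambda'>\lambda$ we have $e^{-\lambda'^2y^2/4}\leq Ce^{-\lambda^2y^2/4}/(y+\sqrt2)$ for all $y\geq0$. So $J(\lambda')<\infty$, contrary to~\eqref{eq:test}. Thus the curvature is bounded and Lemma~\ref{lem:deriv} applies. The limit is embedded by Corollary~\ref{cor:embedded} and~\eqref{eq:Psil}.
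\end{proof}

\begin{Rem}\label{rem:test}
Since $H$ is monotone, the part of $J(\lambda)$ over $[t,(t+T)/2]$ is at least $\log2\cdot\exp\big(-\lambda^2H(t)^2/(2(T-t))\big)$. Hence
\begin{equation}\label{eq:Hlarge}
J(\lambda)<\infty\qquad\Longrightarrow\qquad\frac{H(t)}{\sqrt{T-t}}\to\infty\quad\text{as }t\to T\,.
\end{equation}
So~\eqref{eq:test} holds for every $\alpha$ if $h\in L^2$, if $h\leq C(T-t)^{-1/2}$, or if $H(t)\leq C\sqrt{T-t}$ merely along a sequence of times tending to $T$. In terms of~\eqref{eq:lil}, the integrand of $J$ near $T$ is $(T-t)^{-1}\big(\log\frac1{T-t}\big)^{-\lambda^2\Lambda^2/4}$. Thus~\eqref{eq:test} holds if $\limsup\Lambda\leq2\cot\alpha$, and it fails if $\liminf\Lambda>2\cot\alpha$.
\end{Rem}

\section{Formation of corners}\label{sec:corner}

We now show that every forcing term which violates~\eqref{eq:test} produces a singularity.

\begin{Thm}\label{thm:corner}
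Let $T<\infty$, let $h\geq0$ be smooth and integrable on $[0,T)$, and let $J(\lambda)<\infty$ for some $\lambda\in(0,\tan\alpha)$. Let $\arctan\lambda<\beta_1<\alpha$. For every $t_0$ close enough to $T$ there is an embedded solution on $[t_0,T)$ with the following properties. Its initial curve satisfies~\eqref{eq:angle}, its length is bounded away from zero, and $\St$ contains an arc of length at most $CH(t)$ with total curvature at most $-2\beta_1$. In particular, $\min\kappa\to-\infty$ as $t\to T$.
\end{Thm}

\begin{proof}
Decreasing $\alpha$, we may assume $\alpha<\pi/2$. Fix $\beta_1<\beta_2<\beta_3<\alpha$, and fix $0<\eps<b<\xi_1<\sin\beta_1$ with
\[
\lambda_1:=\frac{b-\eps}{\cos\beta_1}>\lambda\,.
\]
By~\eqref{eq:Hlarge}, $H>0$ on $[0,T)$. We will repeatedly require $t_0$ to be close to $T$, beginning with $H(t_0)<1$. None of these requirements depends on the parameter $\delta\in(0,\min\{\frac12,\eps H(t_0)\})$, which is chosen last.\medskip

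(i) \emph{The initial curve.} Fix a closed curve which is symmetric in both axes and smooth except at $(0,\pm1)$. In the first quadrant it consists of the segment $x_2=1+x_1\tan\alpha$, $0\leq x_1\leq3$, followed by a convex arc that meets the $x_1$-axis orthogonally at $(4,0)$. Round off the two corners symmetrically within $|x_1|\leq\delta$. We do this so that the slope angle of the upper half increases from $0$ to $\alpha$ on $[0,\delta]$ and is at least $\alpha x_1/\delta$ there. The resulting curve $\Si_{t_0}$ satisfies~\eqref{eq:angle}, and its curvature has an upper bound independent of $\delta$.

For $T-t_0$ small, the area stays bounded away from zero by~\eqref{eq:AR}. Since $h$ is bounded on compact subsets of $[0,T)$, Theorem~\ref{thm:regular} shows that the solution exists and is embedded on $[t_0,T)$. It keeps both symmetries. From $\pa_t\kappa\leq\kappa_{ss}+\kappa^3$ we get $\kappa\leq C$ with $C$ independent of $\delta$. So the point of $\St$ on the positive $x_1$-axis stays in $\{x_1\geq2\}$.

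On the upper right quarter, the slope angle $w=\vartheta-\pi$ solves the heat equation with boundary values $-\pi/2$ and $0$. Hence $-\pi/2<w\leq\alpha$ in its interior, and the quarter is a graph over $x=x_1$. Fix a smooth function $\chi\leq\alpha$ with $\chi(1)=\alpha$ and $\chi=-\pi/2$ outside $(\frac12,2)$. Then $w\geq\chi(x)$ on the parabolic boundary, and $(\pa_t-\pa_s^2)\chi(x)\leq C(1+h)$. Therefore $w\geq\chi(x)-C(T-t_0+H(t_0))$, and we may assume $w\geq\beta_3$ at $x=1$. As a function of $(x,t)\in[0,1]\times[t_0,T)$, the slope angle thus satisfies
\begin{equation}\label{eq:w}
w_t=\cos^2\!w\;w_{xx}+h\sin w\;w_x\,,\qquad w(0,t)=0\,,\qquad w(1,t)\geq\beta_3\,,
\end{equation}
and $0\leq w\leq\alpha$. We will prove that, for all $t\in[t_0,T)$,
\begin{equation}\label{eq:claim}
w(x,t)\geq\beta_1\min\Big\{1,\frac x{\eps H(t)}\Big\}\qquad\text{on }[0,1]\,.
\end{equation}
The upper arc over $|x|\leq\eps H(t)$ then has the required properties.\medskip

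(ii) \emph{Little angle is lost.} We show that if~\eqref{eq:claim} holds on $[t_0,t^*]$, then
\begin{equation}\label{eq:far}
w(x,t)\geq\beta_2\qquad\text{for }bH(t)\leq x\leq1\,,\ t\in[t_0,t^*]\,.
\end{equation}
The barrier is a sum of exponentials, as in the method of mixtures of Robbins and Siegmund~\cite{RS}. Put
\[
\varrho=\frac\lambda{\lambda_1}\,,\quad t_n=T-\varrho^n(T-t_0)\,,\quad e_n=\lambda_1H(t_{n+1})\,,\quad k_n=\frac{e_n}{2(T-t_n)}\,.
\]
Choose $N$ with $t_N\geq t^*$, and set
\[
y=\frac{x-bH(t)}{\cos\beta_1}\,,\qquad U=\sum_{n=0}^N\exp\big(-k_n(y+e_n)+k_n^2(t-t_n)\big)\,.
\]
The function $\uw=\beta_3(1-U)$ is increasing and concave in $x$. In the region $\eps H\leq x\leq1$ we have $\beta_1\leq w\leq\alpha$, and hence
\[
\uw_t=\cos^2\!\beta_1\;\uw_{xx}+bh\,\uw_x\leq\cos^2\!w\;\uw_{xx}+h\sin w\;\uw_x\,.
\]
If $x=\eps H(t)$ and $t\in[t_n,t_{n+1}]$, then $y\leq-e_n$, so $U\geq1$ and $\uw\leq0$. On the rest of the parabolic boundary, $\uw\leq\beta_3\leq w$. So $w\geq\uw$ in the region.

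For $t\in[t_{n+1},t_{n+2}]$ we have $\lambda^2H(t)^2/(T-t)\leq e_n^2/(T-t_n)$. Therefore, where $y\geq0$,
\[
U\leq\sum_{n=0}^\infty\exp\!\left(-\frac{e_n^2}{4(T-t_n)}\right)\leq\frac1{\log(1/\varrho)}\int_{t_0}^T\exp\!\left(-\frac{\lambda^2H^2}{4(T-t)}\right)\frac{dt}{T-t}\,.
\]
For $t_0$ close to $T$ this is at most $1-\beta_2/\beta_3$, which proves~\eqref{eq:far}.\medskip

(iii) \emph{The profile steepens.} Fix a smooth nondecreasing function $F$ on $[0,\infty)$ with $F(\xi)=\beta_1\xi/b$ on $[0,b]$ and $F=\beta_2$ on $[\xi_1,\infty)$. Then $|F''|\leq C_FF$ for some constant $C_F$. Fix $m_0<1$ with $m_0\beta_2\geq\beta_1$ and $\mu:=m_0\sin\beta_1/\xi_1>1$, and put $c=(\mu-1)/(\mu-\eps)\in(0,1)$. Since $F(\xi)\geq\beta_1\xi/\xi_1$ on $[0,\xi_1]$,
\begin{equation}\label{eq:F}
\sin(m_0F(\xi))\geq\mu\xi\ \text{ on }[0,\xi_1]\,,\qquad m_0F(\xi)\geq\beta_1\min\{1,\xi\}\ \text{ on }[0,\infty)\,.
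\end{equation}
Let $t_0\leq t'<t''<T$, and let $\ell$ be a smooth function on $[t',t'']$ with $\ell\geq\eps cH(t')$ and $\ell'\geq-\mu h$. We claim that, on $[0,1]$,
\begin{equation}\label{eq:steep}
w(x,t')\geq F\Big(\frac x{\ell(t')}\Big)\quad\Longrightarrow\quad w(x,t'')\geq\beta_1\min\Big\{1,\frac x{\ell(t'')}\Big\}\,.
\end{equation}
Indeed, put $m(t)=\exp\big(-C_F(t-t')/(\eps cH(t'))^2\big)$. By~\eqref{eq:Hlarge}, $m\geq m_0$ if $t_0$ is close to $T$. Let $\xi=x/\ell$ and $\uw=mF(\xi)$. As $F'=0$ beyond $\xi_1$, the first inequality in~\eqref{eq:F} gives
\[
\uw_t\leq-\frac{m|F''|}{\ell^2}+h\mu\xi\,\frac{mF'}\ell\leq\cos^2\!\uw\;\uw_{xx}+h\sin\uw\;\uw_x\,.
\]
The comparison principle for~\eqref{eq:w} yields $w\geq m_0F(x/\ell)$. The second inequality in~\eqref{eq:F} now gives~\eqref{eq:steep}.\medskip

(iv) \emph{Induction.} Let $I_n=\{t\geq t_0:H(t)\geq c^nH(t_0)\}$. These compact intervals exhaust $[t_0,T)$. Choose $\delta$ so small that $w(x,t_0)\geq F\big(x/(\eps cH(t_0))\big)$. Then~\eqref{eq:steep} with $t'=t_0$ and $\ell\equiv\eps cH(t_0)$ proves~\eqref{eq:claim} on $I_1$.

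Suppose that~\eqref{eq:claim} holds on $I_n$, and let $t''\in I_{n+1}\setminus I_n$. Choose $t'\in I_n$ with $H(t'')=cH(t')$. By~\eqref{eq:claim} and~\eqref{eq:far}, $w(x,t')\geq F(x/H(t'))$. The function $\ell(t)=\mu H(t)-(\mu-1)H(t')$ decreases from $H(t')$ to $\eps H(t'')$ on $[t',t'']$. So~\eqref{eq:steep} gives~\eqref{eq:claim} at $t''$.
\end{proof}

\section{Noncompact curves}\label{sec:noncompact}

In this section, $X:\R\times[0,T)\to\R^2$ is a smooth solution of~\eqref{eq:flow} with complete, embedded initial curve. As $p\to\pm\infty$, and uniformly on compact subsets of $[0,T)$, we assume
\begin{equation}\label{eq:ends}
\pa_s^n\kappa\to0\ \text{ for all }n\geq0\,,\qquad\vartheta\to\vartheta_\pm\,,\qquad\text{where }-2\alpha<\vartheta_+-\vartheta_-<\pi\,.
\end{equation}
For $\alpha=\pi/2$ this includes the curves with asymptotic lines of~\cite{D1}.

\begin{Thm}
Assume~\eqref{eq:angle} for $\Si_0$ and~\eqref{eq:ends}. Let $T<\infty$, and let $h\in L^1(0,T)$ satisfy~\eqref{eq:test}. Then the curves stay embedded, their curvature is bounded, and $X(\,\cdot\,,t)$ converges locally smoothly to an embedding as $t\to T$.
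\end{Thm}

\begin{proof}
We go through the ingredients of Theorem~\ref{thm:regular}. By~\eqref{eq:ends}, the maximum principles in Lemmata~\ref{lem:deriv} and~\ref{lem:rate} remain valid.

In Lemma~\ref{lem:zeta}, take the bounded solution $\zeta$. The function $\zeta_0$ has limits at $\pm\infty$, and $\zeta$ attains the same limits locally uniformly in time. For $t>0$, either $\zeta$ is constant or $|\zeta|<\alpha$. Hence $\theta(p,q)>-2\alpha$ if at least one of $p,q$ is finite, and~\eqref{eq:ends} gives the same for $(p,q)=(-\infty,\infty)$. By compactness of $\{-\infty\leq p\leq q\leq\infty\}$, we have $\theta\geq-2\beta$ at time $t_1/2$ for some $\beta\in(0,\alpha)$. Repeating the construction from that time with $\beta$ in place of $\alpha$ gives~\eqref{eq:zeta}.

In Section~\ref{sec:dist}, let $\Omega_t$ be the side of $\St$ to which $-\nnu$ points. Take $\Psi=a^{-1}\arctan(al)$, with a constant $a$ so large that $d\geq\Psi$ initially. It satisfies~\eqref{eq:triangle}. Since $|\vartheta_+-\vartheta_-|<\pi$, we have $d\to\infty$ as $l\to\infty$. Also $d/l\to1$ when $p$ and $q$ tend to the same end. So infima of $d/\Psi$ and $d_\Omega/\Psi$ below $1$ are attained. For $g=\mu\Psi$, regarded as a function of $l$, and $Z=d-g$, the computation in Theorem~\ref{thm:inner} becomes
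\[
\pa_tZ\geq2h(\sin b-b\cos b)+4g''+\frac{4g'b^2}l-\mu'\Psi\,.
\]
This is positive, because $b^2\geq2(1-g')$ and $\Psi''+2\Psi'(1-\Psi')/l=0$. We obtain $d_\Omega\geq\Psi$ and $\kappa\leq\sqrt8\,a$, and Corollary~\ref{cor:embedded} follows as before.

In Proposition~\ref{prop:key}, work on $\{p\leq q\}$. If $p$ and $q$ tend to the same end, then $\zeta(q)-\zeta(p)\to0$. If $l\to\infty$, then $\omega\to\pi>2\beta$. So $\liminf W\geq0$ at infinity, locally uniformly in time, and the maximum principle applies. The rest of the proof is unchanged.
\end{proof}

\section{Integrable forcing terms}\label{sec:L1}

Let $\Si_0$ be closed and satisfy~\eqref{eq:angle} with $\alpha=\pi/2$. For a smooth $h\geq0$ on $[0,\infty)$, Theorem~\ref{thm:regular} shows that the solution exists as long as its area stays away from zero. We now drop the smoothness of $h$.

\begin{Lemma}\label{lem:stable}
For $i=1,2$, let $\Si^{(i)}_t$, $t\in[0,T]$, be the solution starting at $\Si_0$ with smooth forcing term $h_i\geq0$. Assume $\int_0^Th_i\,dt\leq M$ and $A^{(i)}\geq c>0$. Then
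\[
\big|\Omega^{(1)}_t\triangle\,\Omega_t^{(2)}\big|\leq C(\Si_0,M,c)\,\|h_1-h_2\|_{L^1(0,T)}\,.
\]
\end{Lemma}

\begin{proof}
Let $r>\|h_1-h_2\|_{L^1}$. The areas are bounded by~\eqref{eq:AR}, so we may assume that $r$ is small. The outer parallel curve of $\Si_0$ at distance $r$ satisfies~\eqref{eq:angle}, and its constant $a_0$ can be chosen independently of $r$. Let $\tilde\Si_t$ be its evolution with forcing term $h_2$. At closest points of $\Si^{(i)}_t$ and $\tilde\Si_t$, the normals agree and $\kappa^{(i)}\geq\tilde\kappa$. So their distance has derivative at least $h_2-h_i$ almost everywhere. Hence $\tilde\Omega_t$ contains both regions, and $\tilde\Si_t$ exists on $[0,T]$. By~\eqref{eq:upper}, $\tilde\kappa\leq K$.

Consider the largest disc in $\tilde\Omega_t$ tangent at a given boundary point, and let $\rho$ be its radius. If it osculates, then $\rho\geq1/K$. Otherwise it touches a second point. The chord between the two points then meets the shorter arc at equal angles $b$, and $2b=\theta\leq Kl$. By Theorem~\ref{thm:inner} and~\eqref{eq:Psil},
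\[
c_0l\leq d=2\rho\sin b\leq\rho Kl\,.
\]
In both cases $\rho\geq2r_0:=c_0/K$.

The distance $D$ to $\tilde\Si_t$ is therefore smooth in $\tilde\Omega_t\cap\{D<2r_0\}$, and $-\Delta D\leq1/r_0$ where $D\leq r_0$. The Lipschitz field $-(1-D/r_0)_+\nabla D$ has length at most $1$ and divergence at most $2/r_0$, and it equals $\nnu$ on $\tilde\Si_t$. The divergence theorem on $\tilde\Omega_t\setminus\Omega^{(2)}_t$ gives
\[
\big(\tilde A-A^{(2)}\big)'=h_2\big(\tilde L-L^{(2)}\big)\leq\frac{2h_2}{r_0}\big(\tilde A-A^{(2)}\big)\,.
\]
By Gronwall's lemma, $|\Omega^{(1)}_t\setminus\Omega^{(2)}_t|\leq\tilde A-A^{(2)}\leq Cr$. Exchanging the indices completes the proof.
\end{proof}

\begin{Thm}\label{thm:L1}
Let $0\leq h\in L^1_{\rm loc}([0,\infty))$. There are $T^*\in(0,\infty]$ and bi-Lipschitz Jordan curves $\St$, $t\in[0,T^*)$, with the following properties.
\begin{enumerate}[(i)]
\item Let $h_j\geq0$ be any smooth functions with $h_j\to h$ in $L^1_{\rm loc}$, and let $T<T^*$. The solutions $\Si^j_t$ starting at $\Si_0$ with forcing terms $h_j$ exist on $[0,T]$ for large $j$, and $\Si^j_T\to\Si_T$ in Hausdorff distance.
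\item If $T^*<\infty$, then $L(\St)\to0$ as $t\to T^*$.
\item The curve $\Si_T$ is smooth at every time $T\in(0,T^*)$ at which~\eqref{eq:test} holds with $\alpha=\pi/2$. The remaining times form a set of $\mathcal H^{1/2}$-measure zero.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $T^*$ be the supremum of all $T$ such that, for some approximating sequence, the solutions exist on $[0,T]$ with areas at least some $c>0$. By~\eqref{eq:AR}, $T^*>0$. Let $T<T^*$, and apply Lemma~\ref{lem:stable} up to the first time at which an area equals $c/2$. This shows that every smooth non-negative forcing term close to $h$ in $L^1(0,T)$ gives a solution on $[0,T]$ with area at least $c/2$. It also shows that $\Omega^j_t$ converges in measure to a set $\Omega_t$ which does not depend on the sequence.

By Lemmata~\ref{lem:rate} and~\ref{lem:deriv}, the functions $v^j,1/v^j,\pa_pv^j$ are uniformly bounded on a short interval $[0,t_1]$ with $t_1<T$. So $\beta$ in Lemma~\ref{lem:zeta} is independent of $j$. By Corollary~\ref{cor:embedded} and~\eqref{eq:Psil}, the constant speed parametrisations of $\Si^j_T$ are uniformly bi-Lipschitz. They stay in a bounded set, since $\Omega^j_T\to\Omega_T$ and $|\Omega_T|>0$. Every subsequential limit is a bi-Lipschitz Jordan curve which encloses $\Omega_T$ up to a null set. This determines the limit and proves~(i).

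If $T^*<\infty$, then $|\Omega_t|\leq2\pi(T^*-t)$ by~\eqref{eq:AR} and the definition of $T^*$. So~(ii) follows from~\eqref{eq:upper}.

The curvatures $\kappa^j$ have a common upper bound on $[0,T]$. Hence~\eqref{eq:key} holds for all $j$ with the same constants. By Fatou's lemma,
\[
\int_{t_1}^T\Big(\liminf_{j\to\infty}\max_{\St^j}|\kappa^j|\Big)\exp\!\left(-\frac{\lambda^2H^2}{4(T-t)}\right)\frac{dt}{\sqrt{T-t}}<\infty\,.
\]
Assume~\eqref{eq:test}. As in Theorem~\ref{thm:regular}, there is then a time $t<T$ at which the limit inferior is smaller than $\big(H(t)+\sqrt{2(T-t)}\big)^{-1}$. Along a subsequence, Lemmata~\ref{lem:rate} and~\ref{lem:deriv} bound the curvature of $\Si^j_T$ and all its derivatives. So $\Si_T$ is smooth.

If~\eqref{eq:test} fails at $T$, then $r^{-1/2}\int_{T-r}^Th\,dt\to\infty$ as $r\to0$, by~\eqref{eq:Hlarge}. For a locally integrable $h$, the set of $T$ with $\limsup_{r\to0}r^{-1/2}\int_{T-r}^{T+r}|h|\,dt>0$ has $\mathcal H^{1/2}$-measure zero, see~\cite[Section~2.4.3]{EG}.
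\end{proof}

\section{Convexity in finite time}\label{sec:convex}

We return to smooth $h\geq0$ and allow $T\leq\infty$. Condition~\eqref{eq:angle} is not needed in the next two theorems.

\begin{Thm}\label{thm:convex}
Let $X$ be an embedded solution with $\sigma(t)\to\infty$ as $t\to T$. Then $R\kappa\to1$ uniformly. In particular, $\St$ is strictly convex from some time $T_0<T$ on.
\end{Thm}

\begin{proof}
Put $u=R\kappa$, and write $\av{\,\cdot\,}$ for the mean with respect to arc length. Then $\av u=1$ and
\begin{equation}\label{eq:u}
\pa_\sigma u=R^2u_{ss}+Rh\,u(1-u)+u\big(u^2-\av{u^2}\big)\,,\qquad\frac{d\log R}{d\sigma}=Rh-\av{u^2}\,.
\end{equation}
Let $\delta\in(0,\frac12)$. Let $G$ be smooth and nonincreasing, with $G=1$ on $(-\infty,1-2\delta]$ and $G=0$ on $[1-\delta,\infty)$. Define $F$ by $F''(u)=-G'(u)/u$ and $F=0$ on $[1-\delta,\infty)$. Then $F$ is convex and non-negative, and $F-uF'=G$. From~\eqref{eq:u} and the evolution of $ds$,
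\[
\frac d{d\sigma}\av{F(u)}=-\av{F''(u)R^2u_s^2}+Rh\av{(u-1)G(u)}+\av{u^2}\av{G(u)}-\av{u^2G(u)}\,.
\]
The term containing $h$ is non-positive. By~\eqref{eq:upper}, the function $1+a^2-u$ is non-negative with mean $a^2$. Hence $\av{G(u)}\leq\min\{1,a^2/\delta\}$. Moreover $\av{u^2}\leq1+2a^2+\av{u^2G(u)}$. Since $a\leq a_0e^{-\sigma}$, it follows that
\[
\frac d{d\sigma}\av{F(u)}\leq-\av{F''(u)R^2u_s^2}+\frac C\delta e^{-2\sigma}\,.
\]
Whenever $\min u\leq1-2\delta$, the function $u$ takes all values in $[1-2\delta,1]$. Then Cauchy--Schwarz gives
\[
\av{F''(u)R^2u_s^2}\geq\Big(\frac1{2\pi}\int_{1-2\delta}^{1-\delta}\sqrt{F''(y)}\,dy\Big)^2>0\,.
\]
So the set of $\sigma$ with $\min u\leq1-2\delta$ has finite measure.

In particular $\kappa>0$ at some time, and the maximum principle preserves this. From then on $\av{u^2}\leq1+2a^2$, and~\eqref{eq:u} gives $\frac d{d\sigma}\min u\geq-C$ almost everywhere, with $C$ independent of $\delta$. For large $\sigma$, the interval $[\sigma-\delta,\sigma]$ contains a value at which $\min u>1-2\delta$. Hence $\liminf\min u\geq1-(2+C)\delta$. Let $\delta\to0$ and use~\eqref{eq:upper}.
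\end{proof}

\section{Longtime behaviour}\label{sec:long}

Once the curves are strictly convex, we parametrise them by $\vartheta$.

\begin{Thm}\label{thm:round}
Let $X$ be an embedded solution with $\sigma(t)\to\infty$ as $t\to T$. There are a point $x_\infty\in\R^2$ and constants $c,C_n>0$ such that, on $[T_0,T)$ and for all $n$,
\[
R\geq ce^{-\sigma}\qquad\text{and}\qquad\|X-x_\infty-R\nnu\|_{C^n(\Sp)}\leq C_ne^{-3\sigma}\,.
\]
\end{Thm}

\begin{proof}
By~\eqref{eq:u}, $\frac d{d\sigma}\log R\geq-1-2a^2$, which gives the first bound. The support function $S=\langle X,\nnu\rangle$ has mean $R$ in $\vartheta$ and satisfies
\[
\pa_tS=h-\kappa\,,\qquad S_{\vartheta\vartheta}+S=\frac1\kappa\,,\qquad X=S\nnu+S_\vartheta\btau\,.
\]
So $r=1/\kappa-R$ contains only Fourier modes of order at least $2$. By Theorem~\ref{thm:convex}, $\eta:=\|r/R\|_\infty\to0$. With $Q=r^2/(R+r)$ we have $R^2\kappa=R-r+Q$. Hence, up to functions of time alone,
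\begin{equation}\label{eq:r}
\pa_\sigma S=r-Q\qquad\text{and}\qquad\pa_\sigma r=(\pa_\vartheta^2+1)(r-Q)\,.
\end{equation}
Let $\|\cdot\|$ be the $L^2$-norm. As $Q/R$ is a smooth function of $r/R$ which vanishes to second order at $0$, the Gagliardo--Nirenberg inequalities give $\|\pa_\vartheta^nQ\|\leq C_n\eta\|\pa_\vartheta^nr\|$ for $\eta\leq\frac12$. Also $\|\pa_\vartheta^{n+1}r\|\geq2\|\pa_\vartheta^nr\|$. For $n\geq1$ and small $\eta$ we obtain
\begin{equation}\label{eq:energy}
\frac12\frac d{d\sigma}\|\pa_\vartheta^nr\|^2\leq-(1-C_n\eta)\|\pa_\vartheta^{n+1}r\|^2+\|\pa_\vartheta^nr\|^2\leq-(3-4C_n\eta)\|\pa_\vartheta^nr\|^2.
\end{equation}
The case $n=1$ gives $\|r\|_\infty\leq Ce^{-2\sigma}$. So $\eta\leq Ce^{-\sigma}$ is integrable, and~\eqref{eq:energy} gives $\|\pa_\vartheta^nr\|\leq C_ne^{-3\sigma}$ for all $n$. This controls the modes of $S$ of order at least $2$. By~\eqref{eq:r}, the first order modes of $S$ have $\sigma$-derivative $O(e^{-3\sigma})$. They therefore converge at this rate, and their limit is $\langle x_\infty,\nnu\rangle$ for some $x_\infty$.
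\end{proof}

\begin{Rem}
The exponent $3$ cannot be improved. Start with $R=1$ and $r=\eps\cos2\vartheta$, where $\eps$ is small. A continuity argument based on~\eqref{eq:u} and~\eqref{eq:energy} gives $R\geq e^{-3\sigma/2}$ and $|r|\leq C\eps e^{-5\sigma/2}$, so $|Q|\leq C\eps^2e^{-7\sigma/2}$. By~\eqref{eq:r}, the coefficient of $\cos2\vartheta$ in $r$ is then $(\eps+O(\eps^2))e^{-3\sigma}$.
\end{Rem}

We can now state the main result in full.

\begin{Thm}\label{thm:main}
Let $\alpha\in(0,\pi/2]$ and $T<\infty$, and let $h:[0,T)\to[0,\infty)$ be smooth and integrable. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $\lambda\in(0,\tan\alpha)$,
\[
\int_0^T\exp\!\left(-\frac{\lambda^2}{4(T-t)}\Big(\int_t^Th\,dt'\Big)^2\right)\frac{dt}{T-t}=\infty\,.
\]
\item For every $t_0\in[0,T)$ and every smooth, closed, embedded curve satisfying~\eqref{eq:angle}, the solution of~\eqref{eq:flow} which starts from this curve at time $t_0$ stays embedded and does one of the following. Either it shrinks to a round point at a time $T'\leq T$, or it exists on $[t_0,T)$ and converges smoothly to an embedded curve.
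\end{enumerate}
\end{Thm}

\begin{proof}
Theorem~\ref{thm:corner} shows that~(ii) implies~(i). Assume~(i), and let $[t_0,T')$, $T'\leq T$, be the maximal interval of existence. The curves are embedded by Corollary~\ref{cor:embedded}. Condition~\eqref{eq:test} holds at $T'$, by assumption if $T'=T$ and by Remark~\ref{rem:test} otherwise. By~\eqref{eq:AR}, $R$ has a finite limit at $T'$. If the limit is positive, Theorem~\ref{thm:regular} gives smooth convergence, and $T'=T$ by maximality. If it is zero, then $A\to0$. By~\eqref{eq:AR} and~\eqref{eq:upper}, $(\log A)'\geq-C/R^2$. Hence $\sigma\to\infty$, and Theorem~\ref{thm:round} shows that $(X-x_\infty)/R$ converges smoothly to the unit circle.
\end{proof}

\begin{Rem}
Nothing is lost by assuming $h$ integrable. By~\eqref{eq:AR}, $A$ has a limit in $[0,\infty]$ at a finite time $T$. If the limit is positive and finite, then $A'=hL-2\pi$ forces $h\in L^1$. So for $h\notin L^1$, an embedded solution on $[0,T)$ either has $A\to\infty$, or has $A\to0$ and shrinks to a round point as above.
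\end{Rem}

The last statement contains Dittberner's theorem on the APCSF, with the optimal rate, as the case of constant $\mathcal A$.

\begin{Cor}
Let $\Si_0$ satisfy~\eqref{eq:angle} with $\alpha=\pi/2$ and enclose the area $A_0$. Let $\mathcal A:[0,\infty)\to(0,\infty)$ be smooth, with $\mathcal A(0)=A_0$, $\mathcal A'\geq-2\pi$ and $\int_0^\infty dt/\mathcal A=\infty$. Then the solution of~\eqref{eq:flow} with $h=(2\pi+\mathcal A')/L$ exists for all times, stays embedded, becomes convex and satisfies the estimates of Theorem~\ref{thm:round}. For the APCSF, the $C^n$-distance to the limit circle is $O(e^{-3\pi t/A_0})$ for every $n$.
\end{Cor}

\begin{proof}
The solution encloses the area $\mathcal A(t)$. On bounded time intervals, $L$ is therefore bounded away from zero and $h$ is bounded. Theorem~\ref{thm:regular} and short time existence give $T=\infty$. By~\eqref{eq:upper}, $R^2\leq C\mathcal A$, so $\sigma\to\infty$ and Theorems~\ref{thm:convex} and~\ref{thm:round} apply. For the APCSF we have $\sigma\geq ct$ and $\pi R^2=A_0+O(e^{-3\sigma})$. Hence $\sigma=\pi t/A_0+O(1)$.
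\end{proof}

\end{document}
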